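\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Can}{\mathrm{Can}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Nonamenability from a single walk]{Nonamenability of free Burnside groups from a single power-free walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cascioli, Shepherd and Tent that the free Burnside group $B(m,n)$ is nonamenable for $m\ge2$ and odd $n\ge557$. Their counting argument is replaced by an explicit rule for walking in the Cayley graph. The isoperimetric constant improves from $\frac25(1-\frac4n)$ to $1-\frac{12}n$.
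\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The question whether the groups
\[
  B(m,n)=F_m/\ncl{w^n\mid w\in F_m}
\]
are finite, where $F_m$ is free of rank $m\ge2$, goes back to Burnside \cite{Burnside}. Novikov and Adian \cite{NA} showed that they are infinite for large odd $n$. The range was extended to odd $n\ge665$ by Adian \cite{Adian1979}, and to odd $n\ge557$ by Atkarskaya, Rips and Tent \cite{ART}. Smaller bounds have recently been announced \cite{JR,MMS}.

Nonamenability was first established by Adian \cite{Adian1983}, for odd $n\ge665$, by estimating cogrowth. Akhmedov \cite{Akhmedov} derived it for large odd $n$ from the fact that words without high powers represent distinct elements. Cascioli, Shepherd and Tent \cite{CST} reached all odd $n\ge557$ by proving inequality \eqref{eq:main} below with the constant $\frac25(1-\frac4n)$. We give a simpler proof, which also yields a larger constant.

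\begin{maintheorem}\label{thm:main}
Suppose that $m\ge2$ and that $n\ge557$ is odd. For any two distinct standard generators $a,b$ of $B(m,n)$ and any finite set $F\subseteq B(m,n)$,
\begin{equation}\label{eq:main}
  |aF\setminus F|+|bF\setminus F|\ge\left(1-\frac{12}{n}\right)|F|.
\end{equation}
Hence $B(m,n)$ is nonamenable.
\end{maintheorem}

Since $1-\frac{12}n>\frac25$, this contains the main theorem of \cite{CST}. The error term has the correct order: the set $F=\langle a\rangle\cup\langle b\rangle$ has $2n-1$ elements, and for it the left side of \eqref{eq:main} is at most $2n-2$.

We keep the basic plan of \cite{CST}: a finite set with small boundary contains arbitrarily long power-free walks, whereas by \cite{ART} such walks cannot close up. In \cite{CST} the walks run through cosets of $\langle a\rangle$. The closest argument to ours is a later one of Cascioli \cite[Proposition~3.5 and Remark~3.6]{Cascioli}, which needs no cosets for this purpose. She deletes vertices of degree at most one and adjacent pairs of vertices of degree two, and obtains the constant $\frac12$. This is stated for a specially constructed pair of elements, but with Lemma~\ref{lem:nontrivial} below it applies to $a,b$ as well. Our deletion step is hers, with pairs replaced by longer paths.

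In both papers the main combinatorial step is an enumeration, in the manner of Rosenfeld \cite{Rosenfeld}. One bounds the number of extensions that create a power, derives a recursive inequality for the number of power-free walks, and proves exponential growth by induction. Our contribution is to remove this step. We write down one walk, and a chain of three equalities shows that it is power-free. There is also no need to group steps into pairs as in \cite{Cascioli}, or to saturate by cosets and symmetrize as in \cite{CST}.

\subsection{Proof strategy}

In a smallest counterexample $F$, every vertex has at least two neighbours and there are no long paths of vertices of degree two. We can therefore walk in $F$ forever without backtracking, and we have a choice of direction at bounded intervals. At the $j$-th choice we look at the last $\ell$ letters, where $\ell$ is the largest power of two dividing $j$, and we avoid the letter that followed them the last time they appeared. This interrupts any repetition whose period is close to $\ell$. Every scale is inspected often enough, so no high power appears. The walk then never revisits a vertex, which is impossible in a finite set.

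The instruction to differ from the previous continuation is borrowed from the sequence of Ehrenfeucht and Mycielski \cite{EM}, where it is applied to the longest repeated suffix. The idea of avoiding powers by forbidding one letter at each step appears, with a different strategy, in \cite[Lemma~3]{Akhmedov}.

Section~\ref{sec:preliminaries} states the results we quote and deduces that power-free words are nontrivial. Section~\ref{sec:rule} analyses the rule, and Section~\ref{sec:boundary} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{The F\o lner criterion}

By F\o lner's theorem \cite{Folner}, if $S$ is a finite subset of an amenable group, then the ratio $\sum_{s\in S}|sF\setminus F|/|F|$ takes arbitrarily small values on nonempty finite sets $F$. The last assertion of Theorem~\ref{thm:main} therefore follows from \eqref{eq:main}.

\subsection{Notation and canonical forms}

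Fix $m,n,a,b$ as in Theorem~\ref{thm:main}. A word is \emph{$N$-power-free} if it has no subword $V^N$ with $V$ nonempty.

For each $r\ge1$, the construction of \cite{ART} provides a set $\Rel_r$ of relators $c^n$, with $c$ nonempty and cyclically reduced, and a set $\Can_r$ of reduced words, called canonical of rank $r$. Let $\Can_0$ be the set of all reduced words, and put $K_r=\ncl{\Rel_1\cup\dots\cup\Rel_r}$. We quote three facts, all of which are also used in \cite{CST}.

\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item\label{c:kernel} The kernel of $F_m\to B(m,n)$ is $\bigcup_rK_r$ \cite[Section~8]{ART}.
\item\label{c:unique} Distinct words of $\Can_r$ are distinct modulo $K_r$ \cite[Section~3, IH~6 and IH~8]{ART}.
\item\label{c:stay} Let $r\ge1$ and $W\in\Can_{r-1}$. Suppose that $|u|\le(\frac n2-77)|c|$ whenever $c^n\in\Rel_r$, $k\in\Z$, and $u$ is a common subword of $W$ and $c^k$. Then $W\in\Can_r$ \cite[Section~3, IH~4]{ART}.
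\end{enumerate}

Here $77=5\tau+2$, where $\tau=15$ is the nesting constant. Matveeva, Miasnikov and Stepanov \cite{MMS} point out inconsistencies in the printed proof of \cite{ART} and report a corrected, formally verified version with the same constants. The three statements above are unchanged in their account.

\subsection{A criterion for nontriviality}

The following consequence is the analogue for higher powers of the statement on cube-free words in \cite{ART} and of the criterion in \cite[Section~2.3]{CST}. Its proof is the same induction on the rank.

\begin{lemma}\label{lem:nontrivial}
Let $N\le\frac n2-77$ be a positive integer. Every nonempty reduced $N$-power-free word is nontrivial in $B(m,n)$.
\end{lemma}

\begin{proof}
Let $W$ be reduced and $N$-power-free. A subword of $c^k$ of length at least $N|c|$ begins with an $N$-th power, so it does not occur in $W$. By \ref{c:stay} and induction, $W\in\Can_r$ for all $r$. The same holds for the empty word. If $W$ is nonempty, then \ref{c:unique} shows that it lies in no $K_r$, and \ref{c:kernel} finishes the proof.
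\end{proof}

\section{A rule for avoiding powers}\label{sec:rule}

Let $s_1s_2\cdots$ be an infinite word over any alphabet, in which certain positions are designated as \emph{free}.

\begin{definition}\label{def:rule}
Let $t$ be the $j$-th free position, and let $\ell\in\{1,2,4,\dots\}$ be the largest power of two dividing $j$. Suppose that the $\ell$ letters preceding $s_t$ have occurred before, that is,
\begin{equation}\label{eq:repeat}
  s_{t-p-\ell}\cdots s_{t-p-1}=s_{t-\ell}\cdots s_{t-1}
\end{equation}
for some $p$ with $1\le p<t-\ell$. Then, for the least such $p$, the letter $s_{t-p}$ is \emph{forbidden} at $t$. If there is no such $p$, nothing is forbidden at $t$.
\end{definition}

Thus at most one letter is forbidden at $t$, and it is determined by $j$ and $s_1\cdots s_{t-1}$.

\begin{lemma}\label{lem:rule}
Suppose that among any $L$ consecutive positions at least one is free, and that no free position carries its forbidden letter. Then $s_1s_2\cdots$ is $(4L+3)$-power-free.
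\end{lemma}

\begin{proof}
Consider an occurrence of $V^{4L+3}$ with $|V|=q\ge1$, and let $\ell$ be the power of two with $q\le\ell<2q$. The last $4Lq$ positions of the occurrence include at least $4q>2\ell$ free ones. One of these, say $t$, is therefore the $j$-th free position for some $j\equiv\ell\pmod{2\ell}$, and then $\ell$ is the largest power of two dividing $j$.

At least $3q>\ell+q$ letters of the occurrence precede $s_t$. Hence \eqref{eq:repeat} holds with $p=q$. The least $p$ satisfying \eqref{eq:repeat} is thus at most $q$, and for this $p$ we have
\[
  s_t=s_{t-q}=s_{t-p-q}=s_{t-p}.
\]
The outer equalities hold because all four positions lie in the occurrence, which has period $q$. The middle one follows from \eqref{eq:repeat}, since $q\le\ell$. So $s_t$ is the forbidden letter, a contradiction.
\end{proof}

\section{The boundary estimate and nonamenability}\label{sec:boundary}

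\subsection{Walks in finite sets}

Put $L=\lceil n/12\rceil$ and $N=4L+3$. Since $n\ge557$, we have $N\le\frac n3+7\le\frac n2-77$, so Lemma~\ref{lem:nontrivial} applies to $N$. In particular, $a,a^{-1},b,b^{-1}$ are four distinct nontrivial elements.

Regard a finite set $F\subseteq B(m,n)$ as a simple graph, in which $x$ is joined to those of $a^{\pm1}x$ and $b^{\pm1}x$ that lie in $F$. Its number of edges is
\begin{equation}\label{eq:edges}
  e(F)=|aF\cap F|+|bF\cap F|=2|F|-|aF\setminus F|-|bF\setminus F|.
\end{equation}
A \emph{reduced walk} is a sequence $x_0,x_1,\dots$ in $F$ with $x_t=s_tx_{t-1}$, where the \emph{label} $s_1s_2\cdots$ is a reduced word in $a^{\pm1},b^{\pm1}$. If $x_i=x_k$ with $i<k$, then $s_k\cdots s_{i+1}=1$ in $B(m,n)$. Reading a word backwards preserves reducedness and $N$-power-freeness, so Lemma~\ref{lem:nontrivial} gives:
\begin{equation}\label{eq:no-return}
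  \text{a reduced walk with $N$-power-free label never revisits a vertex.}
\end{equation}

\subsection{The estimate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:edges} and $1/L\le12/n$, it suffices to show that $e(F)\le(1+1/L)|F|$ for all finite $F$. Let $F$ be a counterexample of least size. It is nonempty, and by minimality every nonempty $X\subseteq F$ meets
\begin{equation}\label{eq:minimal}
  e(F)-e(F\setminus X)>(1+1/L)|X|
\end{equation}
edges of $F$. Taking $X$ to be a single point shows that all degrees are at least two.

Moreover, among any $L$ consecutive vertices of a reduced walk, one has degree at least three. Indeed, these vertices are distinct by \eqref{eq:no-return}, as $L<N$. If they all had degree two, they would meet at most $L+1$ edges, contrary to \eqref{eq:minimal}.

We now build an infinite reduced walk from any $x_0\in F$. Given $x_{t-1}$, declare $t$ free if $x_{t-1}$ has degree at least three. Choose a letter $s_t$ with $s_tx_{t-1}\in F$ which is not $s_{t-1}^{-1}$ (if $t>1$) and is not forbidden at $t$ (if $t$ is free). This is always possible: we exclude at most two letters when the degree is at least three, and at most one when it is two.

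By the preceding two paragraphs, the label satisfies the hypotheses of Lemma~\ref{lem:rule}, so it is $N$-power-free. By \eqref{eq:no-return}, the walk visits infinitely many vertices of the finite set $F$. This contradiction proves \eqref{eq:main}.
\end{proof}

\section*{AI Declaration}

This paper, including its proofs, was written by a large language model.

\end{document}
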